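\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\PMod}{\mathsf{PMod}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of comonadicity for partial comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Batista, Hautekiet and
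Vercruysse that partial comodules over a Hopf algebra $H$ are comonadic over
$\Vect_k$. The cofree partial comodule is obtained as a space of functions on the
words in a basis of $H$, and the Eilenberg-Moore axioms become the axioms of a
monoid action. No adjoint functor theorem, comonadicity criterion or topology is
used. The known descriptions of the comonad, for arbitrary and for finite
dimensional $H$, are recovered.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Partial representations of a group \cite{DEP}, and more generally of a Hopf algebra
$H$ \cite{ABV}, are the ordinary representations of an associated algebra $H_{par}$.
The dual theory, introduced in \cite{coreps}, behaves differently. A partial comodule
need not be the sum of its finite dimensional partial subcomodules, and already for
Sweedler's Hopf algebra there is no coalgebra whose comodules form a category
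equivalent to the category $\PMod^H$ of partial comodules
\cite[Proposition 1.14]{BHV}.

Batista, Hautekiet and Vercruysse showed that a comonad can take the place of the
missing coalgebra: the forgetful functor $U:\PMod^H\to\Vect_k$ is always comonadic
\cite[Corollary 1.11]{BHV}. They first study limits, colimits and generators to see
that $\PMod^H$ is a Grothendieck category, then obtain a right adjoint from the
Special Adjoint Functor Theorem, and conclude with Beck's theorem. A second,
independent argument, based on Takeuchi's topological coalgebras \cite{takeuchi},
identifies the right adjoint \cite[Theorem 3.20]{BHV}. The first argument is close in
spirit to the general theory of covarieties of Ad\'amek and Porst \cite{AP}, which
relates coequationally defined classes having cofree objects to comonadic
categories; see also \cite{Porst} for ordinary comodules.

The aim of this note is to obtain both results from one direct argument. After a
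basis of $H$ is chosen, a partial coaction becomes an action of the free monoid $W$
on that basis, subject to a condition that can be tested one element at a time. The
elements of a $W$-module that pass the test form a submodule. Taking this submodule
in the space of all functions $W\to V$ gives the cofree partial comodule on $V$. An
Eilenberg-Moore object is then a $W$-module which embeds in a cofree partial
comodule, so it is a partial comodule itself.

The ingredients are classical. The functions $W\to V$ form a coinduced module, whose
universal property is also familiar from the theory of linear weighted automata
\cite{BBBRS}. The fact that modules over an algebra $A$ are the coalgebras of the
comonad $\Hom_k(A,-)$ goes back to Eilenberg and Moore \cite{EM}. Our submodule is
modelled on the rational part of a module over a dual algebra
\cite[Section 2.1]{Sweedler}. The coordinates of the iterated coactions, and the idea
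of passing to a largest partial comodule inside a bigger space, both occur in
\cite[Lemmas 1.7 and 3.15]{BHV}. Our contribution is to combine these so that the
ambient space is already a module and comonadicity can be read off from the
construction. None of the results just mentioned is used in the proofs.

Section~\ref{se:comonadic} contains the whole proof of the main result,
Theorem~\ref{th:main}. In Section~\ref{se:explicit} we write out the comonad, check
that it is the one constructed in \cite{BHV}, and treat the finite dimensional case.

\subsection*{Notational conventions}
Throughout, $H$ is an arbitrary Hopf algebra over an arbitrary field $k$, with
comultiplication $\Delta$, counit $\epsilon$ and antipode $S$. An object and its
identity morphism share the same symbol. The iterates of a linear map
$\rho:M\to M\ot H$ are $\rho^0=M$ and $\rho^{n+1}=(\rho\ot H^{\ot n})\rho^n$.
Statements of \cite{BHV} are numbered as in the arXiv version.

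\section{The category of partial comodules}\label{se:comonadic}

In this section we describe partial comodules as modules over a free monoid, and we
deduce that they are comonadic over $\Vect_k$.

\subsection{Partial comodules and words}

Define linear maps $\alpha,\beta:H^{\ot3}\to H^{\ot2}$ by
\[
\alpha(a\ot b\ot c)=a\ot bS(c),\qquad \beta(a\ot b\ot c)=aS(b)\ot c .
\]

\begin{definition}[\cite{coreps}]
A \emph{right partial $H$-comodule} is a vector space $M$ with a linear map
$\rho:M\to M\ot H$ such that
\begin{enumerate}[(PCM1),leftmargin=2cm]
\item $(M\ot\epsilon)\rho=M$;
\item $(M\ot\alpha)\rho^3=(M\ot\alpha(\Delta\ot H))\rho^2$;
\item $(M\ot\beta)\rho^3=(M\ot\beta(H\ot\Delta))\rho^2$.
\end{enumerate}
These are the objects of $\PMod^H$. Its morphisms $(M,\rho)\to(M',\rho')$ are the
linear maps $f$ with $(f\ot H)\rho=\rho'f$.
\end{definition}

Fix a basis $(h_i)_{i\in I}$ of $H$. Let $W$ be the monoid of words in the alphabet
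$I$, with the empty word $\varnothing$ as unit, and let $W_n$ be the set of words of
length $n$. For $w=i_1\cdots i_n$ put $h_w=h_{i_1}\ot\cdots\ot h_{i_n}$, and put
$h_\varnothing=1\in k$. A \emph{$W$-module} is a vector space on which $W$ acts from
the left by linear maps. Since $W$ is free, this is just a vector space with one
endomorphism for each letter $i\in I$.

The formula $\rho(m)=\sum_i im\ot h_i$ identifies linear maps $\rho:M\to M\ot H$ with
those $W$-module structures on $M$ in which each element is killed by all but
finitely many letters. Comparing coefficients of $h_i$, we see that
$(f\ot H)\rho=\rho'f$ holds exactly when $f$ is $W$-linear. By induction on $n$,
\begin{equation}\label{eq:iterate}
\rho^n(m)=\sum_{w\in W_n}wm\ot h_w ,
\end{equation}
with only finitely many nonzero terms.

It is convenient to merge the three axioms. Put $E=k\oplus H^{\ot2}\oplus H^{\ot2}$
and define $r_w\in E$ by
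\[
r_w=\begin{cases}
(-1,\,0,\,0)& w=\varnothing,\\
(\epsilon(h_w),\,0,\,0)& w\in W_1,\\
(0,\,-\alpha(\Delta\ot H)(h_w),\,-\beta(H\ot\Delta)(h_w))& w\in W_2,\\
(0,\,\alpha(h_w),\,\beta(h_w))& w\in W_3,
\end{cases}
\]
and $r_w=0$ for longer words. By \eqref{eq:iterate}, the axioms (PCM1), (PCM2) and
(PCM3) are the three components of the equation
\begin{equation}\label{eq:axiom}
\sum_{w\in W}wm\ot r_w=0\qquad\text{for all }m\in M .
\end{equation}

\begin{definition}
An element $x$ of a $W$-module $X$ is \emph{admissible} if
\begin{enumerate}[({A}1),leftmargin=2cm]
\item for each $n\ge0$, only finitely many $w\in W_n$ satisfy $wx\ne0$;
\item for each $v\in W$, we have $\sum_{w\in W}wvx\ot r_w=0$ in $X\ot E$.
\end{enumerate}
The sum in (A2) is finite by (A1), because only words $w$ of length at most $3$
contribute. We write $X^\ad$ for the set of admissible elements of $X$.
\end{definition}

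\begin{lemma}\label{le:admissible}
\leavevmode
\begin{enumerate}[(i)]
\item $\PMod^H$ is the full subcategory of those $W$-modules in which every element
is admissible.
\item Let $f:X\to Y$ be $W$-linear. If $x$ is admissible, then so is $f(x)$. The
converse holds if $f$ is injective.
\item For every $W$-module $X$, the set $X^\ad$ is a submodule and a partial
comodule.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For an element $m$ of a partial comodule, (A1) follows from \eqref{eq:iterate},
and (A2) is \eqref{eq:axiom} for the element $vm$. Conversely, if all elements are
admissible, then (A1) for $n=1$ shows that $\rho$ is defined, and (A2) for
$v=\varnothing$ is \eqref{eq:axiom}. The morphisms were identified above.

(ii) We have $wf(x)=f(wx)$, and $f\ot E$ sends the sum in (A2) for $x$ to the sum for
$f(x)$. If $f$ is injective, then so is $f\ot E$.

(iii) Both conditions pass to linear combinations. They also pass from $x$ to $ux$
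for $u\in W_\ell$: use (A1) with $n+\ell$ in place of $n$, and (A2) with $vu$ in place
of $v$. So $X^\ad$ is a submodule. By (ii), applied to its inclusion in $X$, all its
elements are admissible in $X^\ad$, and (i) applies.
\end{proof}

\subsection{The comonadicity theorem}

For a vector space $V$, let $V^W$ be the space of all functions $\varphi:W\to V$. It
is a $W$-module with action $(w\varphi)(u)=\varphi(uw)$. We put
\[
R(V)=(V^W)^\ad,\qquad \ev_V:R(V)\to V,\quad \ev_V(\varphi)=\varphi(\varnothing).
\]
For a linear map $g:V\to V'$, the map $\varphi\mapsto g\circ\varphi$ is $W$-linear.
By Lemma~\ref{le:admissible} it restricts to a morphism of partial comodules
$R(g):R(V)\to R(V')$. We obtain a functor $R:\Vect_k\to\PMod^H$, and $\ev_V$ is natural
in $V$.

Recall that an adjunction $U\dashv R$ with unit $\eta$ and counit $\ev$ yields a
comonad $\C=UR$ with comultiplication $\nabla=U\eta R$. The objects of its
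Eilenberg-Moore category $\Vect_k^\C$ are the linear maps $\delta:M\to\C(M)$ with
\begin{equation}\label{eq:EM}
\ev_M\,\delta=M,\qquad \C(\delta)\,\delta=\nabla_M\,\delta ,
\end{equation}
and its morphisms are the linear maps $f$ with $\C(f)\delta=\delta'f$. The comparison
functor $K:\PMod^H\to\Vect_k^\C$ sends $M$ to $(M,\eta_M)$ and leaves maps unchanged.

\begin{theorem}\label{th:main}
Let $H$ be a Hopf algebra over a field $k$. The functor $R$ is right adjoint to the
forgetful functor $U:\PMod^H\to\Vect_k$, and the comparison functor
$K:\PMod^H\to\Vect_k^\C$ is an isomorphism of categories. In particular, $U$ is
comonadic.
\end{theorem}

\begin{proof}
Let $M$ be a partial comodule and $f:M\to V$ a linear map. A morphism
$\tilde f:M\to R(V)$ with $\ev_V\tilde f=f$ has to satisfy
\[
\tilde f(m)(w)=\bigl(w\tilde f(m)\bigr)(\varnothing)=\tilde f(wm)(\varnothing)=f(wm).
\]
Conversely, $\tilde f(m)(w)=f(wm)$ defines a $W$-linear map $M\to V^W$, since
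$\tilde f(wm)(u)=f(uwm)=\tilde f(m)(uw)$. It takes values in $R(V)$ by
Lemma~\ref{le:admissible}(ii), and $\ev_V\tilde f=f$. Hence $U\dashv R$ with counit
$\ev$. The unit and the comultiplication are given by
\begin{equation}\label{eq:unit}
\eta_M(m)(w)=wm,\qquad \nabla_V(\varphi)(w)=w\varphi .
\end{equation}

Now let $(M,\delta)$ be an Eilenberg-Moore object, and define $wm=\delta(m)(w)$. The
first equation of \eqref{eq:EM} says that $\varnothing m=m$. The second, evaluated at
$m$ and then at $w$, says that
\begin{equation}\label{eq:linear}
\delta(wm)=w\,\delta(m).
\end{equation}
Evaluating once more, at $u$, gives $u(wm)=(uw)m$. So $M$ is a $W$-module. The map
$\delta:M\to R(M)$ is $W$-linear by \eqref{eq:linear}, and injective because
$\ev_M\delta=M$. By Lemma~\ref{le:admissible}(i) and (ii), $M$ is a partial comodule.
By \eqref{eq:unit} we have $\eta_M=\delta$, and no other action on $M$ has this
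property. Thus $K$ is bijective on objects.

Finally, for a linear map $f:M\to N$ between partial comodules, the equation
$\C(f)\eta_M=\eta_Nf$ reads $f(wm)=wf(m)$. So $K$ is bijective on morphisms as well.
\end{proof}

\begin{remark}
The Grothendieck property \cite[Theorem 1.9]{BHV} was not needed, but it also follows
from Lemma~\ref{le:admissible}. That lemma shows that $\PMod^H$ is closed under
submodules, quotients and direct sums among modules over the monoid algebra $kW$.
Hence it is abelian and cocomplete, with exact filtered colimits. The modules $kW/L$
that belong to it, with $L$ a left ideal, form a set of generators.
\end{remark}

\section{Explicit descriptions of the comonad}\label{se:explicit}

In this section we unfold the definition of $R(V)$ and recover the descriptions of
the comonad given in \cite[Section 3]{BHV}.

\subsection{Functions on words}

\begin{proposition}\label{pr:words}
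The space $\C(V)$ consists of the functions $\varphi:W\to V$ such that
\begin{enumerate}[(C1),leftmargin=2cm]
\item for each $n\geq0$, only finitely many words of length $n$ are suffixes of words
in the support of $\varphi$;
\item $\sum_{w\in W}\varphi(uwv)\ot r_w=0$ for all $u,v\in W$.
\end{enumerate}
The counit is $\varphi\mapsto\varphi(\varnothing)$, and the comultiplication is given
by $\nabla_V(\varphi)(w)(u)=\varphi(uw)$.
\end{proposition}

\begin{proof}
We have $w\varphi\ne0$ if and only if $\varphi(uw)\ne0$ for some $u$, so (A1) is
(C1). Expanding in a basis of $E$ shows that an element of $V^W\ot E$ is zero if and
only if its value in $V\ot E$ at every $u\in W$ is zero. So (A2) is (C2). The last
formula is \eqref{eq:unit}.
\end{proof}

\subsection{A description without a basis}

Consider the spaces and the shift map
\[
P(V)=\prod_{n\ge0}V\ot H^{\ot n},\qquad
\sigma:P(V)\to\prod_{n\ge0}V\ot H^{\ot n}\ot H,\qquad \sigma(f)^n=f^{n+1},
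\]
where $f^n$ is the $n$-th component of $f$. We view $P(V)\ot H$ as a subspace of the
target of $\sigma$ through $f\ot h\mapsto(f^n\ot h)_n$. In \cite[Section 3.2]{BHV},
$P(V)$ and $\sigma$ arise from the cofree topological coalgebra on $H$, and the right
adjoint is defined as the largest subspace in the following statement. Together with
Theorem~\ref{th:main}, the statement therefore gives \cite[Theorem 3.20]{BHV}.

\begin{proposition}\label{pr:product}
The map $\varphi\mapsto\bigl(\sum_{w\in W_n}\varphi(w)\ot h_w\bigr)_{n\ge0}$ is a
natural isomorphism of partial comodules from $R(V)$ onto the largest subspace
$N\subseteq P(V)$ such that $\sigma(N)\subseteq N\ot H$ and $(N,\sigma)$ is a partial
comodule.
\end{proposition}

\begin{proof}
The formula identifies $P(V)$, naturally in $V$, with the submodule of $V^W$ of
functions whose support contains finitely many words of each length. This submodule
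contains $R(V)$ by (C1). For $\varphi\in P(V)$ we have
\[
\sigma(\varphi)^n=\sum_{i\in I}\sum_{u\in W_n}\varphi(ui)\ot h_u\ot h_i
=\sum_{i\in I}(i\varphi)^n\ot h_i .
\]
Hence $\sigma(\varphi)$ equals a finite sum $\sum_i\varphi_i\ot h_i\in P(V)\ot H$ if
and only if $\varphi_i=i\varphi$ for all $i\in I$. So a subspace $N$ satisfies
$\sigma(N)\subseteq N\ot H$ exactly when it is a submodule in which each element is
killed by all but finitely many letters, and then $\sigma|_N$ is the map
corresponding to the action of $W$. By Lemma~\ref{le:admissible}, $(N,\sigma)$ is a
partial comodule exactly when $N$ is a submodule of $(V^W)^\ad=R(V)$.
\end{proof}

\subsection{Finite dimensional case}

Suppose that $H$ is finite dimensional. The algebra $(H^*)_{par}$ of \cite{ABV} is the
quotient of the tensor algebra $T(H^*)$ by the ideal $J$ generated by
\begin{gather*}
\epsilon-1,\qquad
p\ot q_{(1)}\ot S(q_{(2)})-pq_{(1)}\ot S(q_{(2)}),\\
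p_{(1)}\ot S(p_{(2)})\ot q-p_{(1)}\ot S(p_{(2)})q
\end{gather*}
for $p,q\in H^*$. Here we use Sweedler notation and the Hopf structure of $H^*$.

\begin{proposition}[{\cite[Proposition 3.21]{BHV}}]
If $H$ is finite dimensional, then $\C\cong\Hom_k((H^*)_{par},-)$ as comonads.
\end{proposition}

\begin{proof}
Identify $kW$ with $T(H^*)$ by letting $W_n$ be the basis of $(H^{\ot n})^*$ dual to
$(h_w)_{w\in W_n}$. Then $V^W=\Hom_k(T(H^*),V)$. Condition (C1) is automatic because
$I$ is finite. Condition (C2) says that $\varphi$ vanishes on the ideal generated by
the elements $\sum_w\lambda(r_w)w$ with $\lambda\in E^*$. The functionals
$\lambda=(1,0,0)$, $(0,p\ot q,0)$ and $(0,0,p\ot q)$ span $E^*$, and they give the
three listed generators of $J$, in that order. Thus
$\C(V)=\Hom_k((H^*)_{par},V)$. By Proposition~\ref{pr:words}, the counit and the
comultiplication are those induced by the unit and the multiplication of
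$(H^*)_{par}$.
\end{proof}

\section*{Conclusions and future directions}

The proof of Theorem~\ref{th:main} uses the Hopf structure only to define the
elements $r_w$. It therefore applies without change to maps $\rho:M\to M\ot H$ subject
to any equation $\sum_{n\le d}(M\ot\theta_n)\rho^n=0$, where $H$ and $E$ are vector
spaces and the $\theta_n:H^{\ot n}\to E$ are linear. The field is used only to choose
a basis of $H$ and to know that $-\ot E$ preserves injections. Consequently,
Theorem~\ref{th:main} also holds for a Hopf algebra over a commutative ring $k$,
provided that it is free as a $k$-module.

We have not addressed the question, raised in \cite{BHV}, of lifting $\C$ to a Hopf
comonad on a suitable monoidal category. The formulas of Proposition~\ref{pr:words}
may be a convenient starting point for it.

\end{document}
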